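\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\nil}{\mathtt{null}}
\newcommand{\emp}{\mathtt{emp}}
\newcommand{\false}{\mathtt{false}}
\newcommand{\p}[1]{\mathtt{#1}}
\newcommand{\D}{\Delta}
\newcommand{\SH}{\texttt{SHLIDe}}
\newcommand{\Match}{\texttt{match}}

\begin{document}
\title{The Complexity of Entailment in a Fragment of Separation Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Verifiers based on separation logic need fast entailment checks for
user-defined predicates. Le and Le proposed the fragment \SH{}, which covers
nested lists, skip lists, trees and sorted lists. They stated that its
entailment problem takes time $O(n2^m+n^3)$, where $m$ is the number of fields
in a record.

We show that the complexity does not depend on $m$. For \emph{regular} systems
of definitions, which include all the structures above, we decide conjunctive
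entailments of size $N$ in time $N^{k+O(1)}$, with no bound on fields, arity or
nesting depth. Here $k=0$ if the antecedent has no atom with ordering
parameters, or if its atoms have distinct roots. Some restriction is necessary:
entailment is coNP-complete for regular systems, and is already hard for sorted
lists with two fields. So the stated bound cannot hold for all of \SH{} unless
$\mathrm P=\mathrm{NP}$. Dropping either regularity condition makes the case
$k=0$ coNP-hard, and the problem for unrestricted systems is EXPTIME-complete.
\end{abstract}

\section{Introduction}

Separation logic \cite{Rey} describes a heap by formulas whose parts own
disjoint sets of cells. A verifier built on it must repeatedly decide
entailments $A\models C$ in which inductive predicates stand for lists, trees
and their contents. The problem is undecidable for arbitrary definitions
\cite{AGHKO}, and 2-EXPTIME-complete for the main decidable class
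\cite{IRS,EIP,MPZ}. Polynomial algorithms are known for list segments
\cite{Cook}, for a single compositional predicate \cite{CSW}, and for
deterministic definitions of bounded arity without order constraints \cite{EP}.

Le and Le \cite{LL} introduced a fragment, \SH{}, in which several user-defined
predicates may be nested and may order their data. Their main result is that
entailment is decidable in time $O(n2^m+n^3)$, where $n$ counts atoms and $m$
counts the fields of a record. The natural goal is to remove the factor $2^m$.

We remove it for a large part of the fragment, and show that for the whole
fragment even the stated bound would imply $\mathrm P=\mathrm{NP}$. One source
of hardness is a \emph{fork}: two segments with the same root. One of them must
be empty, and an empty sorted segment equates two integers. Forks alone turn
out to be harmless, and so does ordering alone.

Our procedure avoids a case split on the emptiness of each segment. The
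aliasing patterns in a connected part of the antecedent are covered by linearly
many \emph{orientations}, and different parts can be matched independently.
Inductive reasoning is done once for each pair of predicates and stored in
tables of polynomial size.

\paragraph{Contributions}
Theorem~\ref{thm:main} gives the precise statements.
\begin{itemize}
\item For regular systems, we reduce entailment to polynomially many
satisfiability tests. This gives polynomial time for conjunctive entailments
whose antecedent has no ordered atoms or no forks. Fields, arity and nesting
depth are unbounded, and mutual recursion is allowed.
\item We prove that entailment is coNP-complete for regular systems, and that
neither regularity condition can be dropped from the polynomial case.
\item We prove that entailment is EXPTIME-complete for unrestricted systems.
\end{itemize}

\paragraph{Organization}
Sect.~\ref{sec:frag} defines the fragment and Sect.~\ref{sec:over} states the
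main theorem. Sect.~\ref{sec:proc} gives the procedure, which
Sect.~\ref{sec:corr} analyses. Sect.~\ref{sec:low} contains the lower bounds.
Sects.~\ref{sec:rel} and~\ref{sec:conc} discuss related work and conclude. The
proofs are in the Appendix.

\section{The Fragment}\label{sec:frag}

\subsection{Separation Logic Formulas}

\paragraph{Syntax}
Pointer terms are variables and $\nil$. Integer terms are variables and
constants. A \emph{literal} is $a=b$ or $a\ne b$ between pointers, or $a=b$,
$a\le b$ or $a<b$ between integers. A symbolic heap is a formula
$\D=\kappa\wedge\pi$. Here $\kappa$ is a separating conjunction of points-to
atoms $x\mapsto c(\bar t)$ and predicate atoms $P(x,y,\dots)$, and $\pi$ is a
Boolean combination of literals. We call $c$ the record type, $x$ the
\emph{root} and $y$ the \emph{segment argument}.

The formula $\D$ is \emph{conjunctive} if $\pi$ is a conjunction of literals.
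Integer disequalities are not literals, since together with bounds they already
express graph colouring.

\paragraph{Inductive Definitions}
A \emph{system} is a finite set of definitions
\[
\begin{array}{l}
P(r,F,\bar B,\bar u,sc,tg)\ \equiv\ (\emp\wedge r=F\wedge sc=tg)\\
\quad{}\vee\ \exists X,\bar Z,\bar d.\ r\mapsto c(\bar t)*
Q_1(Z_1,\bar U_1)*\dots*Q_l(Z_l,\bar U_l)\\
\qquad\qquad{}*P(X,F,\bar B,\bar u,sc',tg)\wedge r\ne F\wedge
sc\diamond sc'\wedge\gamma ,
\end{array}
\]
where $\diamond\in\{=,\le,\ge\}$. The variables $r,F,\bar B,X,\bar Z$ are
pointers and the others are integers, with $sc'=d_1$. Such a predicate is
\emph{ordered}. An \emph{unordered} predicate omits $sc,tg,sc'$ and their
constraints. We require the following.
\begin{description}
\item[R1.] Each existential occurs exactly once in $\bar t$. The other entries
are $\nil$ or belong to $\bar B,\bar u$.
\item[R2.] The arguments $\bar U_i$ are variables of the rule or $\nil$. The
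segment argument of $Q_i$ is none of $Z_1,\dots,Z_i$.
\item[R3.] For each $d_j$ other than $sc'$, the conjunction $\gamma$ has at most
one constraint $e\diamond_j d_j$, where $e$ is a parameter or an earlier $d_i$
and $\diamond_j\in\{=,\le,\ge\}$. It has no other constraints.
\end{description}
The $Q_i$ are the \emph{nested calls}. The call at $X$ is the \emph{tail call},
and the field holding $X$ is the \emph{tail field}. The \emph{base condition}
of an atom is $sc=tg$ and its \emph{invariant} is $sc\diamond tg$; both are true
for unordered atoms. We put
\[
\Gamma_P\ :=\ sc\diamond sc'\wedge sc'\diamond tg\wedge\gamma ,
\]
or just $\gamma$ if $P$ is unordered.

This is the template of \cite{LL}, with their establishment requirement made
explicit: every pointer existential is the root of one call, and R2 holds. We
are more liberal in allowing mutual recursion, any number of parameters
$\bar u$, parameters $\bar B$ in fields, and the constraints $\gamma$.

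In examples we show only the cell, the nested calls and the integer
constraints. The following predicates come from \cite{LL}.
\[
\begin{array}{ll}
\p{lls}(r,F,sc,tg):& r\mapsto c(X,sc')\wedge sc\le sc'\\
\p{llb}(r,F,u):& r\mapsto c(X,d)\wedge u\le d\\
\p{skl1}(r,F):& r\mapsto c'(X,\nil,\nil)\\
\p{skl2}(r,F):& r\mapsto c'(Z,X,\nil)*\p{skl1}(Z,X)
\end{array}
\]

\paragraph{Regular Systems}
Let $P,Q$ be unordered predicates with the same parameters. We call $P$ a
\emph{lower level} of $Q$ if the recursive rule of $P(r,\nil,\dots)$ is obtained
from that of $Q(r,\nil,\dots)$ as follows, up to renaming and reordering.
Replace some pointer existentials, including $X$, by $\nil$. The calls rooted at
them must become unordered atoms $R(\nil,\nil,\dots)$, and are deleted. For
instance, $\p{skl1}$ is a lower level of $\p{skl2}$.

\begin{definition}
A system is \emph{regular} if it satisfies two conditions.
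\begin{description}
\item[A (alignment).] Two predicates with the same record type have the same
tail field, or one is a lower level of the other.
\item[O (ordering).] For every $P$, the formula $\Gamma_P$ implies the
invariant of each nested call of $P$. No cycle of nested calls consists of
ordered predicates only.
\end{description}
\end{definition}
The predicates $\p{ll}$, $\p{nll}$, $\p{skl1}$, $\p{skl2}$, $\p{skl3}$,
$\p{tree}$, $\p{lla}$, $\p{lls}$ and $\p{llb}$ of \cite{LL} together form a
regular system.

\subsection{Semantics}

A stack $s$ gives values to the variables. A heap $h$ maps finitely many
locations, from an infinite set not containing $\nil$, to records. We use the
usual least fixed point semantics, in the following form. An atom is
\emph{ground} if its arguments are values.

A \emph{pre-derivation} in $h$ is a finite forest labelled by ground atoms. Each
node carries \emph{tests} and is of one of two kinds.
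\begin{itemize}
\item A \emph{leaf} is a predicate atom whose root equals its segment argument.
Its test is its base condition.
\item An \emph{inner node} \emph{owns} the cell at its root. For a predicate
atom, the existentials of the rule are read from that cell, and the children
are the calls. A points-to atom has no children. In both cases the record type
and the pointer fields must agree with $h$. The tests are agreement of the
integer fields and, for a predicate, the integer constraints and the
\emph{guard} $r\ne F$.
\end{itemize}
No cell may be owned twice. A \emph{derivation} is a pre-derivation that passes
all its tests. Then $s,h\models\kappa\wedge\pi$ iff $s\models\pi$ and some
derivation, with one tree for each atom of $\kappa$, owns all of $h$. The
\emph{spine} of a predicate atom consists of the cells owned by its node and by
its iterated tail calls.

\section{Entailment Problem \& Overview}\label{sec:over}

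\begin{center}
\begin{tabular}{|ll|}\hline
INPUT: & A system, $\D_a=\kappa_a\wedge\pi_a$ and $\D_c=\kappa_c\wedge\pi_c$,
of total size $N$.\\
QUESTION: & Is every model of $\D_a$ a model of $\D_c$?\\ \hline
\end{tabular}
\end{center}

For a conjunctive input, we first substitute away the pointer equalities of
$\pi_a$, and replace each atom $P(x,x,\dots)$ of $\kappa_a$ by its base
condition. The \emph{graph} of $\D_a$ has as vertices $\nil$ and the pointer
variables of both formulas. Each predicate atom of $\kappa_a$ gives an edge from
its root to its segment argument. Components and bridges refer to the
underlying undirected multigraph.

A \emph{fork} is a vertex with at least two outgoing edges. The \emph{anchors}
are $\nil$ and the roots of the points-to atoms of $\kappa_a$, counted with
multiplicity. A component is \emph{anchored} if it contains an anchor, and
\emph{free} otherwise. Let $k$ be the number of free components that contain
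both a fork and an ordered atom.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item For regular systems, conjunctive entailments are decidable in time
$N^{k+O(1)}$. In particular, the time is polynomial if the antecedent has no
ordered atom or no fork.
\item For regular systems, entailment is coNP-complete. Hardness holds for
conjunctive entailments over $\p{lls}$ alone, so with $m=2$.
\item If either A or O is dropped, conjunctive entailment is coNP-hard with
$k=0$ and $m\le4$.
\item For arbitrary systems, entailment is EXPTIME-complete. Hardness holds with
$m$ bounded by a constant.
\end{enumerate}
\end{theorem}

The hard instances of part 2 lie in \SH{} exactly as defined in \cite{LL}. Hence
the bound $O(n2^m+n^3)$ stated there fails unless $\mathrm P=\mathrm{NP}$. The
recurrence behind that bound counts one subproblem with $n-1$ atoms for each
case split. The non-empty branch produces another one when the unfolded segment
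ends.

\section{Entailment Procedure}\label{sec:proc}

In this section the system is regular and the entailment is conjunctive. If a
component has two anchors, $\D_a$ is unsatisfiable (Lemma~\ref{lem:ori}), so we
assume that none has.

\subsection{Orientations}

For a connected graph $K$ and a vertex $v$, let $\omega(K,v)$ consist of all
edges of $K$ except the bridges that point towards $v$. Each component $K$ gets
a list $\Omega(K)$ of edge sets.
\begin{itemize}
\item If $K$ has anchor $v$, the list contains only $\omega(K,v)$.
\item If $K$ is free and has no fork, it contains only $\emptyset$.
\item Otherwise it contains $\omega(K,v)$ for every vertex $v$, and
$\omega(K-e,v)$ for every non-bridge $e$, where $v$ is the source of $e$.
\end{itemize}
An \emph{orientation} $\omega$ is a union of sets $\omega_K\in\Omega(K)$, one
for each component. For an edge set $S$, let $\D_S$ be $\D_a$ together with the
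equalities between the ends of each edge in $S$.

Given $\omega$, write $\sim$ for the equivalence generated by its edges. The
\emph{live} atoms of $\kappa_a$ are the points-to atoms and the edges with
inequivalent ends. A stack is \emph{generic} if two pointer terms have the same
value exactly when they are equivalent.

\subsection{Tables for Pairs of Predicates}

A pair $(P,Q)$ is \emph{aligned} if $P$ and $Q$ have the same record type and
tail field. We \emph{fit} an atom $Q(x,F,\bar v)$ to $P$ as follows. If $(P,Q)$
is aligned, keep the atom. If $P$ is a lower level of $Q$, replace it by
$P(x,\nil,\bar v)$ and emit the equation $F=\nil$. Otherwise emit $\false$.

For an aligned pair, rename the parameters of $Q$ apart from those of $P$,
except for $r$. Replace each existential of $Q$ by the entry of $P$'s record in
the same field. A nested call of $Q$ is now rooted either at some $Z_i$, or at a
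parameter or $\nil$. In the first case, fit it to the predicate that $P$ calls
at $Z_i$; the two calls form a \emph{nested pair}. In the second case the call
is \emph{dead}.

\paragraph{Pointer Table}
The \emph{local equations} of $(P,Q)$ are:
\begin{description}
\item[e1.] equality of corresponding pointer fields;
\item[e2.] equality of the root and the segment argument of each dead call;
\item[e3.] whatever fitting emits and, for each nested pair $(P',Q')$, equality
of its two segment arguments and the instance of $E(P',Q')$.
\end{description}
The sets $E(P,Q)$ are computed in rounds, starting from $\emptyset$. A local
equation with identical sides is ignored. Any other is added to $E(P,Q)$, except
that $\false$ is added instead if it mentions $r$, $X$ or some $Z_i$. An
occurrence of $\false$ in e3 is also added.

\paragraph{Integer Tables}
If $\false\notin E(P,Q)$, we compute two sets $D^\varepsilon(P,Q)$, with
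$\varepsilon\in\{0,1\}$. The value $\varepsilon=1$ means that the two segments
end together. The \emph{local clauses} are:
\begin{description}
\item[d1.] the integer tests of $Q$'s rule, and the base conditions of its dead
calls;
\item[d2.] for each nested pair $(P',Q')$, the instance of $D^1(P',Q')$, and
``the base condition of the $P'$-call implies that of the $Q'$-call'';
\item[d3.] for the two tail calls, the instance of $D^\varepsilon(P,Q)$ and, if
$\varepsilon=1$, the same implication between their base conditions.
\end{description}
We split equalities in conclusions into inequalities. A clause then has the
form $p=q\Rightarrow a\le b$, where the premise may be absent and the conclusion
may be $\false$. By O and the definition of $\Gamma_P$, we may name $p,q$ so
that $\Gamma_P$ implies $p\le q$.

Under the invariant of $P$, the formula $\Gamma_P$ says that each $d_j$ lies in
a non-empty interval $[lo_j,hi_j]$. Its ends are parameters, earlier
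existentials, or infinite. For $sc'$ the interval is $[sc,tg]$, $[tg,sc]$ or
$[sc,sc]$. We eliminate the $d_j$ from a clause, last one first:
\begin{itemize}
\item if $p$ is $d_j$, substitute $hi_j$ for $d_j$ throughout;
\item if $q$ is $d_j$, substitute $lo_j$ for $d_j$ throughout;
\item otherwise, replace $a$ by $hi_j$ if it is $d_j$, and $b$ by $lo_j$ if it
is $d_j$.
\end{itemize}
Before and after each step, drop a premise $p=p$ and discard a clause with
conclusion $a\le a$. An infinite bound turns the conclusion into $\false$. The
resulting clause is added to $D^\varepsilon(P,Q)$. Again we start from
$\emptyset$ and repeat until nothing changes.

\subsection{Matching}

Given an orientation, \Match{} emits \emph{obligations}, which are conditions on
models of $\D_a$. It first emits $\pi_c$ and takes the atoms of $\kappa_c$ as
\emph{goals}. A goal $\beta$ with root $x$ is removed as follows.
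\begin{description}
\item[Base.] If $\beta$ is a predicate atom with segment argument $F\sim x$,
emit its base condition.
\end{description}
Otherwise, \emph{consume} the live atom $\alpha$ whose root is equivalent to
$x$. If there is none, or it is already consumed, emit $\false$. If there is
one, two cases arise.
\begin{description}
\item[Cell.] $\alpha$ is a points-to atom. If the record types differ, emit
$\false$. If $\beta$ is a points-to atom, emit the equalities of the fields. If
$\beta=Q(x,F,\dots)$, read its existentials from $\alpha$. Emit the remaining
field equalities, the integer constraints and $x\ne F$. The calls become goals.
\item[Seg.] $\alpha=P(x',y,\dots)$. If $\beta$ is a points-to atom, emit
$\false$. Otherwise fit $\beta$ to $P$, obtaining
$Q(x,F,\bar B,\bar u,sc,tg)$, and emit the instances of
\[
E(P,Q),\qquad x'\ne y\Rightarrow D^0(P,Q),\qquad
\text{``$F$ is not on the spine of $\alpha$''}.
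\]
Add the goal $Q(y,F,\bar B,\bar u,\tau,tg)$. The \emph{conditional term} $\tau$
denotes $sc$ if $x'=y$. Otherwise it denotes the field of the last spine cell of
$\alpha$ from which $Q$ reads $sc'$. For unordered $Q$ there is no $\tau$.
\end{description}
A goal is dropped as soon as it emits $\false$. At the end, emit $\false$ for
each live atom that was not consumed.

Whether $F\sim x$ depends only on the component of $x$. A goal rooted in a free
component $K$ creates goals only in $K$, since Cell never applies there. So we
can first process all goals rooted in anchored components, in the same way for
every orientation. The obligations therefore split as
\begin{equation}\label{eq:split}
O_0\ \cup\bigcup_{K\text{ free}}O_K(\omega_K).
\end{equation}
The whole procedure is as follows.
\begin{enumerate}
\item Compute the tables, the lists $\Omega(K)$, the set $O_0$, and all sets
$O_K(\omega_K)$.
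\item Answer \texttt{valid} iff $\D_a$ implies $O_0$, and $\D_{\omega_K}$
implies $O_K(\omega_K)$ for every free $K$ and every $\omega_K\in\Omega(K)$.
\end{enumerate}
Lemma~\ref{lem:query} turns the second step into satisfiability tests.

\subsection{Illustrative Example}

Consider $\p{lls}(x,y,a,b)*\p{lls}(y,\nil,b,e)\models\p{llb}(x,\nil,a)$. The
table $E(\p{lls},\p{llb})$ is empty. Clause d1 is $u\le sc'$, which elimination
turns into $u\le sc$. Clause d3 gives $u\le sc'$ again, so
$D^0(\p{lls},\p{llb})=\{u\le sc\}$.

The only orientation is $\emptyset$. Two Seg steps emit
$x\ne y\Rightarrow a\le a$ and $y\ne\nil\Rightarrow a\le b$, and require that
$\nil$ is on neither spine. Base removes the last goal. The invariant of the
first atom gives $a\le b$, so the entailment is valid.

\section{Soundness, Completeness, and Complexity}\label{sec:corr}

We keep the assumptions of Sect.~\ref{sec:proc} until
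Proposition~\ref{prop:upper}. First, the orientations cover all models.

\begin{lemma}[Orientations]\label{lem:ori}
If a component has two anchors, then $\D_a$ is unsatisfiable. Otherwise every
model of $\D_a$ satisfies $\D_\omega$ for some orientation $\omega$. For every
$\omega$, the roots of the live atoms are inequivalent to each other and to
$\nil$.
\end{lemma}

\begin{lemma}[Satisfiability]\label{lem:sat}
If $\D_\omega$ is satisfiable, it has a model with a generic stack.
Satisfiability of $\D_a$ is in NP, and is decidable in time $N^{k+O(1)}$.
\end{lemma}

Next, the tables describe how one predicate runs over the heap of another.

\begin{lemma}[Tables]\label{lem:tab}
The tables are computable in polynomial time. Let $(P,Q)$ be aligned, and let
$\alpha=P(\ell,y,\dots)$ and $\beta=Q(\ell,F,\dots)$ be ground atoms that
satisfy $E(P,Q)$.
\begin{enumerate}
\item Every derivation of $\alpha$ has a \emph{copy}: a pre-derivation of
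$\beta$ that owns the same cells, with its last tail call $Q(y,F,\dots)$ left
unexpanded. All guards of the copy off the spine of $\alpha$ hold.
\item Suppose that $\ell\notin\{y,\nil\}$ and that $\alpha$ satisfies its
invariant. If $D^0(P,Q)$ holds, all copies pass their integer tests. Otherwise
some derivation of $\alpha$, whose cells other than $\ell$ are fresh, has a copy
that fails one.
\end{enumerate}
\end{lemma}

\begin{proposition}[Soundness and Completeness]\label{prop:match}
For every orientation $\omega$, we have $\D_\omega\models\D_c$ iff every model
of $\D_\omega$ satisfies the obligations emitted by \Match.
\end{proposition}

It remains to check the obligations.

\begin{lemma}[Queries]\label{lem:query}
One can compute in polynomial time a list of conjunctive formulas that are all
unsatisfiable iff $\D_a\models\D_c$. Each has a graph of size $O(N)$ and
parameter at most $k+1$.
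\end{lemma}

\begin{proposition}[Complexity]\label{prop:upper}
For regular systems, entailment is in coNP, and conjunctive entailment is
decidable in time $N^{k+O(1)}$.
\end{proposition}

Systems that are not regular need a different algorithm.

\begin{proposition}\label{prop:exp}
For arbitrary systems, entailment is in EXPTIME.
\end{proposition}

\section{Lower Bounds}\label{sec:low}

All our reductions produce conjunctive entailments and use no mutual recursion.

\begin{proposition}[Forks]\label{prop:fork}
Deciding $\kappa\models\kappa\wedge o\le z$ is coNP-hard, where $\kappa$ is a
separating conjunction of $\p{lls}$ atoms.
\end{proposition}

\begin{proposition}[Without O]\label{prop:noO}
For a fixed system that satisfies A and has $m=4$, entailment is coNP-hard on
antecedents without forks.
\end{proposition}

\begin{proposition}[Without A]\label{prop:noA}
For systems without integers and with $m=3$, entailment is coNP-hard on
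antecedents without forks.
\end{proposition}

\begin{proposition}\label{prop:exphard}
For arbitrary systems with $m$ bounded by a suitable constant, entailment is
EXPTIME-hard.
\end{proposition}

Propositions~\ref{prop:upper}--\ref{prop:exphard} together prove
Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:rel}

The fragment and the question come from Le and Le \cite{LL}, whose procedure
builds cyclic proofs in the style of \cite{BDP}. Our tables take the place of
their back-links. A table entry relates only a few parameters, which is why the
number of fields causes no blow-up.

Berdine, Calcagno and O'Hearn \cite{BCO} decide entailment for list segments by
case splits and short unfoldings. Our completeness proof extends their use of
short unfoldings to nested predicates. The procedure \Match{} follows the
function of the same name of Navarro P\'erez and Rybalchenko \cite{NR},
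including its allocation condition for the end of a segment. They treat list
segments and enumerate stacks with an SMT solver. We replace that enumeration
by orientations, and add the tables.

Cook et al.\ \cite{Cook} gave a polynomial graph-based algorithm for list
segments, and showed that some syntactic extensions are intractable. Chen, Song
and Wu \cite{CSW} extended tractability to formulas over a single
simply-nonlinear compositional predicate. Enea et al.\ \cite{ELSV} handle nested
lists and skip lists, using Boolean satisfiability tests. Gu, Chen and Wu
\cite{GCW} decide entailment for linear predicates with data constraints.
Theorem~\ref{thm:main}(1) allows any number of nested predicates on both sides,
and needs no oracle.

Echenim and Peltier \cite{EP} obtain polynomial time for deterministic rules of
bounded arity, and exponential time for unbounded arity. They allow several
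recursive rules for a predicate, but neither empty base cases nor order
constraints. Their class is thus incomparable with ours.

Our exponential algorithm saturates a set of summaries, as in the
satisfiability procedure of Brotherston et al.\ \cite{BFGN}, who also prove
EXPTIME-hardness for general definitions. The summaries contain partial
unfolding trees, as in \cite{MPZ}. Since our predicates are deterministic, one
family of trees is enough for a summary, and this saves an exponential.

\section{Conclusion}\label{sec:conc}

Entailment is EXPTIME-complete for the definitions studied here and
coNP-complete for regular ones. For regular definitions and conjunctive
formulas, it is polynomial when few components mix forks with ordering. The
upper bounds allow any number of fields, and the lower bounds need only a
constant number.

Some questions remain. We do not know whether $N^{k+O(1)}$ can be improved to
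$f(k)N^{O(1)}$. Our EXPTIME lower bound uses many integer parameters; with a
single parameter $u$, we only know that non-regular systems are coNP-hard and in
EXPTIME. We have not treated several ordering pairs in one predicate, and we
have not implemented the procedure.

\begin{thebibliography}{99}
\bibitem{AGHKO} T. Antonopoulos, N. Gorogiannis, C. Haase, M. Kanovich,
J. Ouaknine. Foundations for decision problems in separation logic with general
inductive predicates. FoSSaCS 2014.
\bibitem{BCO} J. Berdine, C. Calcagno, P. O'Hearn. A decidable fragment of
separation logic. FSTTCS 2004.
\bibitem{BDP} J. Brotherston, D. Distefano, R. Petersen. Automated cyclic
entailment proofs in separation logic. CADE 2011.
\bibitem{BFGN} J. Brotherston, C. Fuhs, N. Gorogiannis, J. Navarro P\'erez. A
decision procedure for satisfiability in separation logic with inductive
predicates. CSL-LICS 2014.
\bibitem{CKS} A. Chandra, D. Kozen, L. Stockmeyer. Alternation. J. ACM 28(1),
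1981.
\bibitem{CSW} T. Chen, F. Song, Z. Wu. Tractability of separation logic with
inductive definitions: beyond lists. CONCUR 2017.
\bibitem{Cook} B. Cook, C. Haase, J. Ouaknine, M. Parkinson, J. Worrell.
Tractable reasoning in a fragment of separation logic. CONCUR 2011.
\bibitem{EIP} M. Echenim, R. Iosif, N. Peltier. Entailment checking in
separation logic with inductive definitions is 2-EXPTIME hard. LPAR 2020.
\bibitem{EP} M. Echenim, N. Peltier. Tractable and intractable entailment
problems in separation logic with inductively defined predicates. Fundamenta
Informaticae 194(1), 2025.
\bibitem{ELSV} C. Enea, O. Leng\'al, M. Sighireanu, T. Vojnar. Compositional
entailment checking for a fragment of separation logic. Formal Methods in System
Design 51(3), 2017.
\bibitem{GCW} X. Gu, T. Chen, Z. Wu. A complete decision procedure for linearly
compositional separation logic with data constraints. IJCAR 2016.
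\bibitem{IRS} R. Iosif, A. Rogalewicz, J. \v{S}im\'a\v{c}ek. The tree width of
separation logic with recursive definitions. CADE 2013.
\bibitem{LL} Q. L. Le, X.-B. D. Le. An efficient cyclic entailment procedure in
a fragment of separation logic. FoSSaCS 2023. We refer to the version
arXiv:2210.00616.
\bibitem{MPZ} C. Matheja, J. Pagel, F. Zuleger. A decision procedure for guarded
separation logic. ACM Trans. Comput. Logic 24(1), 2023.
\bibitem{NR} J. Navarro P\'erez, A. Rybalchenko. Separation logic modulo
theories. APLAS 2013.
\bibitem{Rey} J. Reynolds. Separation logic: a logic for shared mutable data
structures. LICS 2002.
\end{thebibliography}

\appendix

\section{Properties of Derivations}

\begin{lemma}[Determinacy]\label{lem:det}
In any system, let $T$ be a pre-derivation of $\kappa$ in $(s,h)$. Then
$s,h\models\kappa$ iff $T$ owns all of $h$ and passes all its tests.
\end{lemma}
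\begin{proof}
Let $T'$ be a derivation that owns all of $h$. We show that $T=T'$. An inner
node of $T'$ cannot be a leaf of $T$, because it is a points-to atom or its
guard holds. Its children are determined by $h$. So, by induction, every node of
$T'$ occurs at the same position in $T$. These nodes own all cells, so no leaf
of $T'$ is inner in $T$. \qed
\end{proof}

\begin{lemma}[Levels]\label{lem:lev}
Let $P$ be a lower level of $Q$.
\begin{enumerate}
\item A pre-derivation of $P(\ell,\nil,\bar v)$ gives one of
$Q(\ell,\nil,\bar v)$ with the same cells and tests.
\item Suppose that a derivation of $Q(\ell,F,\bar v)$ owns $\ell$, and that
$h(\ell)$ has $\nil$ wherever $P$'s record does. Then $F=\nil$. Relabelling the
root and deleting leaves gives a derivation of $P(\ell,\nil,\bar v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, relabel the root and, if it is inner, restore the deleted calls as
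leaves. For 2, calls rooted at $\nil$ are leaves. The tail call is one of them,
so $F=\nil$. What remains is an instance of $P$'s rule. \qed
\end{proof}

\begin{lemma}[Construction]\label{lem:con}
Assume O.
\begin{enumerate}
\item Let $\alpha$ be a ground predicate atom that satisfies its invariant, and
whose root is a location other than its segment argument. Expand $\alpha$ from
the top. At each inner node, choose values $\bar d$ that satisfy $\Gamma_P$.
Make each call either inner, with a fresh root, or a leaf, provided its base
condition holds. Every finite sequence of such choices extends to a derivation
in some heap. Up to pointer values, every derivation of $\alpha$ arises in this
way.
\item A stack extends to a model of $\kappa\wedge\pi$ iff the following hold. It
satisfies $\pi$ and all invariants. Atoms whose root equals their segment
argument satisfy their base conditions. The other atoms have distinct roots,
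none of them $\nil$. These atoms can then be expanded independently as in 1.
\end{enumerate}
\end{lemma}
\begin{proof}
By O, the formula $\Gamma_P$ gives the invariants of all calls. Assign roots in
the order $X,Z_l,\dots,Z_1$, giving each leaf the value of its segment argument.
By R2 this is well defined, and every fresh root differs from its segment
argument.

To complete a pending inner node, take $sc'=tg$, and $d_j=e$ for each constraint
$e\diamond_jd_j$. Make the tail call and all unordered calls leaves, and make
the ordered nested calls inner. This terminates by O.

Conversely, induction along the spine shows that each atom in a derivation
satisfies its invariant. Hence $\Gamma_P$ holds at each inner node. Part 2
follows by using disjoint sets of fresh locations. \qed
\end{proof}

\section{Proofs of Lemmas~\ref{lem:ori} and~\ref{lem:sat}}

\paragraph{Lemma~\ref{lem:ori}.}
Fix a model and a component $K$. Let $S$ be the set of edges of $K$ whose ends
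have equal values. Contract $S$ to obtain a connected graph $K'$ with $p$
vertices. Each edge of $K'$ is an atom that allocates its root. So each vertex
of $K'$ has at most one outgoing edge, and a vertex containing an anchor has
none. Thus $K'$ has $p-1$ or $p$ edges.

With $p-1$ edges, $K'$ is a tree directed towards its unique sink. All anchors
lie in the sink and so have the same value, which is impossible for two
anchors. Choose $v$ in the sink, taking the anchor if there is one. Each edge of
$K'$ is a bridge of $K$ that points towards $v$. Hence
$\omega(K,v)\subseteq S$.

With $p$ edges, $K$ is free and $K'$ has a cycle. Let $e$ be an edge of the
cycle, with source $v$. Then $K-e$ is connected, and $K'-e$ is a tree whose sink
contains $v$. As before, $\omega(K-e,v)\subseteq S$. In every case, some member
of $\Omega(K)$ is contained in $S$.

Finally, contracting $\omega(K,v)$ leaves a tree directed towards $v$.
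Contracting $\omega(K-e,v)$ leaves such a tree together with the edge $e$ from
$v$. So each class has at most one outgoing live edge, and the class of an
anchor has none. For a free component without forks this is immediate. \qed

\paragraph{Lemma~\ref{lem:sat}.}
Two conditions are necessary for $\D_\omega$ to be satisfiable:
\begin{itemize}
\item[(i)] no disequality of $\pi_a$ has equivalent sides;
\item[(ii)] the integer literals of $\pi_a$, all invariants, and the base
conditions of the atoms that are not live have a common solution.
\end{itemize}
If they hold, combine that solution with generic pointer values. By
Lemmas~\ref{lem:ori} and~\ref{lem:con}(2), this stack extends to a model.

Condition (ii) is a system of difference constraints, so both conditions can be
checked in polynomial time. Guessing $\omega$ gives membership in NP.

Condition (i) concerns each component separately. If $K$ has no ordered atom,
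then $\omega_K$ does not affect (ii), and we take any $\omega_K$ that satisfies
(i). Of the other components, only $k$ have more than one choice, and each has
at most $N$. We try all combinations. \qed

\section{Proof of Lemma~\ref{lem:tab}}

\paragraph{Elimination is exact.}
Let $\Gamma_j$ be the invariant of $P$ together with the intervals for
$d_1,\dots,d_j$. Consider a clause without later existentials. If it has a
premise $p=q$, suppose that $\Gamma_j$ implies $p\le q$. We claim that, under
$\Gamma_{j-1}$, the clause holds for all $d_j\in[lo_j,hi_j]$ iff the result of
the elimination step holds.

If $p$ is $d_j$, the whole interval is at most $q$. So $hi_j$ is finite,
$\Gamma_{j-1}$ implies $hi_j\le q$, and the premise can hold only at
$d_j=hi_j$. The case of $q$ is symmetric. If $d_j$ is not in the premise, the
step tests the conclusion at the worst end of the interval. Also $\Gamma_{j-1}$
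implies $p\le q$, because the interval is not empty. This proves the claim and
preserves its hypothesis.

At the end, any remaining premise relates two distinct parameters of $P$ that
are comparable by its invariant. It is therefore $sc=tg$, whose instances are
base conditions of calls. So all local clauses have the form that we assumed.
Each of the $O(N^2)$ tables has $O(N^2)$ possible entries and only grows. Hence
the computation takes polynomial time.

\paragraph{Part 1.}
Use induction on the derivation. If it is a leaf, leave $\beta$ unexpanded.
Otherwise all local equations hold at $\ell$, since each is an identity or
belongs to $E(P,Q)$. By e1, $\beta$ can be made an inner node. Moreover $Q$ has
a call at each $Z_i$, since otherwise e1 would have produced $\false$.

By e2, the dead calls can be made leaves. By e3 and induction, each nested pair
has a copy, to which we apply Lemma~\ref{lem:lev}(1) if needed. The two segment
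arguments of the pair agree. So the spine guards of this copy hold, and its last
tail call can be made a leaf. The tail calls keep their pointer arguments other
than the root, so induction applies to them too.

\paragraph{Part 2.}
The integer tests of a copy depend only on the integer arguments and on the
shape and integer values of the derivation. Consider valuations of the integer
parameters of $(P,Q)$ that satisfy the invariant of $P$. Call one
\emph{$0$-safe} if the copies of all non-empty derivations pass their integer
tests. Call it \emph{$1$-safe} if their last tail calls also satisfy the base
condition.

By Lemma~\ref{lem:con}(1), we may choose any $\bar d$ that satisfies $\Gamma_P$.
Any call may then have an arbitrary non-empty derivation, and it may be a leaf
exactly when its base condition holds. So a valuation is $\varepsilon$-safe iff
d1--d3 hold for all such $\bar d$, with each table read as the corresponding
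safety condition.

A failed test lies at finite depth. Hence safety is the greatest solution of
this recurrence, and is the limit of its iteration from ``true''. Since
elimination is exact, the tables compute this limit. Lemma~\ref{lem:con}(1)
supplies the fresh cells. \qed

\section{Proof of Proposition~\ref{prop:match}}

We may assume that $\D_\omega$ is satisfiable. The obligation $\pi_c$ is clearly
necessary. Call the other emitted pointer equations, and each $\false$ emitted
by a goal, the \emph{shape obligations}.

\subsection{Soundness}

Let $(s,h)$ be a model of $\D_\omega$ that satisfies the shape obligations. We
build a pre-derivation for each goal from those of the goals it creates. Base
gives a leaf, and Cell gives an inner node. For Seg, take the copy of the
derivation of $\alpha$. By the definition of $\tau$, its unexpanded call is the
new goal. Attach the pre-derivation of that goal, and apply
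Lemma~\ref{lem:lev}(1) if needed.

The result is a pre-derivation $T(s,h)$ of $\kappa_c$. It owns exactly the cells
of the consumed atoms. Its tests are those emitted by Base and Cell, and those
of the copies. If all obligations hold, then every live atom is consumed, and
all tests pass by Lemma~\ref{lem:tab}. Hence $s,h\models\D_c$.

\subsection{Completeness}

Suppose that $\D_\omega\models\D_c$. Let $L$ be the number of rounds needed to
compute $E$. By Lemmas~\ref{lem:sat} and~\ref{lem:con}, there is a model $(s,h)$
with the following properties.
\begin{itemize}
\item The stack $s$ is generic.
\item Each live predicate atom, and each call at nesting depth at most $L$ below
it, has a spine of exactly four cells.
\item All cells other than the roots of live atoms are fresh.
\end{itemize}
Let $T$ be the derivation of $\kappa_c$ in this model.

We use the following observation twice. Suppose that a node of $T$ with
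predicate $Q$ owns the first cell of such a spine, built by $P$. The record
types agree, and the tail field of $P$ does not hold $\nil$. So $Q$ is not a
lower level of $P$. By A and Lemma~\ref{lem:lev}(2), fitting succeeds and its
equation holds. We identify the node with its relabelling. If its segment
argument is not on the spine, then its tail calls own the whole spine, and lead
to a node rooted at the end of the segment. We say that $T$ \emph{follows} the
spine.

\paragraph{Step 1: goals are nodes.}
We show by induction that different goals correspond to different nodes of $T$,
with the same predicate and pointer arguments. Consider a goal with root $x$
that Base does not remove. Since $s$ is generic, its node is inner and owns
$s(x)$. This cell is not fresh, so it is the root of a live atom. No other goal
has consumed that atom, because no other node owns the cell.

In case Cell, the record types and pointer fields agree, and the new goals are
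the children of the node. In case Seg, the tail field holds a fresh location, so
the goal is not a points-to atom. Its segment argument is a stack value or
$\nil$, and differs from $s(x)$. Hence $T$ follows the spine and reaches the
node of the new goal. It remains to show that $E(P,Q)$ holds.

\paragraph{Step 2: $T$ follows the nested spines.}
Call the second and third cells of this spine \emph{watched}, at depth $0$. For
each nested call at a watched cell of depth $j<L$, the second cell of its spine
is watched, at depth $j+1$. We show by induction that $T$ follows the spine of
each watched cell.

At a watched cell, consider the pointer parameters other than $r$, both in $T$
and in the derivation of $\kappa_a$. Each is $\nil$, a stack value, or a value
of $r,X,\bar Z$ at a watched cell above it. At depth less than $L$, the current
values of $r,X,\bar Z$ are therefore distinct from each other and from all these
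parameters.

The equations e1 hold because $T$ is a derivation. So the node of $T$ has a call
at each $Z_i$. By R2, the segment argument of that call is $\nil$, a parameter,
or the content of another field. None of these lies on the spine at $Z_i$. Hence
the call is inner, fitting succeeds, and $T$ follows that spine.

\paragraph{Step 3: $T$ does not leave these spines.}
At a watched cell of depth less than $L$, consider a node of $T$ that is a dead
call, or is at the end of one of the nested spines. We show that it is a leaf.
Let $v$ be its root. There are two possibilities.

First, $v$ may be a value of $r,X,\bar Z$ at this or a higher watched cell. Then
another node owns $v$, by Steps 1 and 2. So our node is a leaf.

Second, $v$ may be $\nil$ or a stack value. The watched cells below the second
top-level cell correspond to those below the third. Map the second and third
top-level cells to the third and fourth, map the nested spines below the second
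to their counterparts, and fix $\nil$ and the stack values. This map is
injective. It preserves the pointer arguments of corresponding nodes of $T$,
since the same substitutions produce them. So if our node were inner, its
counterpart would be inner too, and both would own $v$. Again our node is a
leaf.

Thus e1, e2, and the fitting and segment equations of e3 hold at all watched
cells of depth less than $L$.

\paragraph{Step 4: the pointer table holds.}
We claim that the entries found in the first $j$ rounds hold at every watched
cell of depth at most $L-j$. This is trivial for $j=0$. For $j\ge1$, all local
equations of round $j$ hold there, by Steps 2 and 3 and by induction at the next
depth. A true local equation with different sides cannot mention $r,X$ or
$\bar Z$, by Step 2. So $\false$ is not added, and the claim follows. Taking
$j=L$ gives $E(P,Q)$.

\paragraph{Step 5: the remaining obligations.}
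The shape obligations hold for a generic stack, so they hold in all models of
$\D_\omega$. Hence $T(s',h')$ is defined for every model $(s',h')$. By
Lemma~\ref{lem:det}, it owns all cells and passes all tests. In the generic
model, this shows that every live atom is consumed. In an arbitrary model, it
gives the obligations of Base and Cell, and the spine conditions.

Finally, suppose that $x'\ne y\Rightarrow D^0(P,Q)$ fails in some model, for an
atom $\alpha$. Replace the heap of $\alpha$ by the one from
Lemma~\ref{lem:tab}(2). The result is still a model of $\D_\omega$. The
conditional terms of the goal refer only to atoms consumed before $\alpha$, so
their values do not change. The new pre-derivation fails a test, a
contradiction. \qed

\section{Complexity Analysis for Regular Systems}

\paragraph{Lemma~\ref{lem:query}.}
By Lemma~\ref{lem:ori}, $\D_a\models\D_c$ iff $\D_\omega\models\D_c$ for all
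$\omega$. The same lemma shows that every model of $\D_{\omega_K}$ satisfies
$\D_\omega$ for some $\omega$ that chooses $\omega_K$. Hence, by
Proposition~\ref{prop:match} and (\ref{eq:split}), the test in
Sect.~\ref{sec:proc} is correct.

A run of \Match{} consumes at most $N$ atoms and creates $O(N^2)$ goals. Each
conditional term is a chain of at most $N$ tests. There are $O(N)$ pairs
$(K,\omega_K)$. So it suffices to express the failure of one obligation, in a
model of $\D=\D_a$ or $\D=\D_{\omega_K}$, by polynomially many formulas.

For $\false$, use $\D$ itself. For a pointer literal, add its negation to $\D$.

Next consider ``$F$ is not on the spine of $\alpha=P(x,y,\dots)$''. Use
\[
\D\wedge x\ne y\wedge F=x\qquad\text{and}\qquad
(\D*F\mapsto c_0())\wedge x\ne y\wedge F\ne y ,
\]
where $c_0$ is a dummy record type. The first formula says that $F$ is the first
cell. If $F$ is a later cell, it differs from $y$, from $\nil$, and from the
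roots of all non-empty atoms. Then the second formula is satisfiable by
Lemma~\ref{lem:con}(2). Conversely, take a stack from a model of the second
formula. Build a model of $\D$ by Lemma~\ref{lem:con}, using the value of $F$
as the second cell of the spine and fresh locations elsewhere. The guard of that
cell is $F\ne y$, and the other guards are unaffected.

An integer obligation is a conjunction of comparisons, each under a premise that
is a conjunction of literals. Add the premise and the negated comparison to
$\D$. Split each of its two conditional terms into $O(N)$ cases. A case makes
some atoms empty and at most one atom $\alpha$ non-empty. The term is then an
ordinary term or a field of the last spine cell of $\alpha$.

Describe that cell by fresh integer variables $e,\bar d$ with the constraints
\[
sc\diamond e\ \wedge\ \Gamma_P[e/sc]\ \wedge\ sc'=tg ,
\]
instantiated with the arguments of $\alpha$. For unordered $P$ use just
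$\Gamma_P$. If both terms refer to $\alpha$, use the same variables. Every last
cell satisfies these constraints. By Lemma~\ref{lem:con}(1), every solution
occurs at the end of a spine with two cells.

No query adds an edge to the graph. Apart from equalities between the ends of
edges, it adds at most one pointer equality. Contracting an edge creates no fork
in a component that had none, and a new anchor cannot increase the parameter.
The remaining equality changes or creates only one component. So the parameter
is at most $k+1$. \qed

\paragraph{Proposition~\ref{prop:upper}.}
Lemmas~\ref{lem:query} and~\ref{lem:sat} give the time bound. To certify that an
arbitrary entailment is invalid, guess the relation between the two terms of
each literal, so that $\pi_a$ is true. This is $=$ or $\ne$ for pointers, and
$<$, $=$ or $>$ for integers. We obtain a conjunctive antecedent under which
$\pi_c$ is constant. Now guess a query and a certificate of its satisfiability.
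\qed

\section{Proof of Proposition~\ref{prop:exp}}

\paragraph{Rational values.}
We may let cells hold rationals, while the stack remains integral. Indeed, let
$(s,h)$ be such a counter-model. For $\theta\in[0,1)$, obtain $h_\theta$ by
replacing each number $v$ by $\lfloor v+\theta\rfloor$. This map is monotone and
fixes the integers, so $s,h_\theta\models\D_a$.

Suppose that $s,h_0\models\D_c$. Its derivation gives a pre-derivation in $h$
that owns all cells and passes all guards. So it fails some test $a\le b$.
Choose $\theta$ with $a+\theta$ an integer. The test also fails in $h_\theta$,
which is a counter-model by Lemma~\ref{lem:det}.

\paragraph{Witnesses.}
A \emph{partial derivation} is a derivation in which some nodes are left
\emph{open}, with no cell, children or tests. An open node can be expanded in at
most one way, and repeated expansion terminates. Hence $\kappa_c$ fails iff it
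has a partial derivation $T$ such that, for some pointer value $\ell^*$, either
\begin{itemize}
\item[(a)] an open node $\beta^*$ with root $\ell^*$ cannot be expanded, or
\item[(b)] no node is open, and $\ell^*$ is allocated but not owned.
\end{itemize}
Let $\rho$ be the content of $\ell^*$, possibly ``unallocated''. Whether
$\beta^*$ can be expanded depends only on $\beta^*$, on $\rho$, and on whether
$T$ owns $\ell^*$.

Call $\nil$, the constants, and the values in $s,\ell^*,\beta^*,\rho$
\emph{global}. Derivations are preserved by permutations of locations and by
order automorphisms of $\mathbb Q$. So we enumerate the exponentially many
equality and order patterns of the globals. We keep those in which $s$ can be
integral and satisfies $\pi_a$, and fix a representative of each. If $\pi_c$ is
false, we replace $\kappa_c$ by the unsatisfiable atom $\nil\mapsto c_0()$.

\paragraph{Summaries.}
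Let $M=2N+2$. A \emph{summary} consists of:
\begin{itemize}
\item a ground atom $\alpha$;
\item at most $M$ \emph{pieces} $(\beta;\beta_1,\dots,\beta_j)$ of ground atoms,
with $j\le M$;
\item a set $A$ of locations mentioned in the summary, where the globals always
count as mentioned;
\item three bits.
\end{itemize}
A model $h$ of $\alpha$ \emph{realises} the summary under the following
conditions. The mentioned locations allocated in $h$ are those in $A$, and
$h(\ell^*)=\rho$ if $\ell^*\in A$. For each piece there is a partial derivation
of $\beta$ in $h$ with distinguished open nodes $\beta_1,\dots,\beta_j$, called
\emph{exits}. These partial derivations own disjoint sets of cells. The bits say
whether they own $\ell^*$, whether they have an open node other than an exit,
and whether $\beta^*$ is such a node.

We generate summaries from the bottom up. A leaf that satisfies its base
condition has the empty summary. For an inner atom $\alpha$, proceed as follows.
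\begin{enumerate}
\item Choose a cell for its root that passes the tests of $\alpha$, and has
content $\rho$ if the root is $\ell^*$.
\item Choose generated summaries for its calls. Their sets $A$ must be disjoint
and must not contain the root.
\item Optionally add a piece that owns only the new cell and passes its tests.
Its children are leaves, exits or other open nodes.
\item Plug some pieces into exits with the same label, one to one and without
cycles. Read off the resulting summary, and keep it if it respects the bound
$M$.
\end{enumerate}
At the top, combine summaries for the atoms of $\kappa_a$ in the same way. Make
each atom of $\kappa_c$ a valid leaf, an exit or another open node. Require that
all pieces and exits are plugged, and check $\rho$ and condition (a) or (b) from
the sets $A$ and the bits.

\paragraph{Soundness.}
Realise the summaries of the calls. Rename their unmentioned locations apart
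from each other and from all values chosen in the step. The heaps are then
disjoint, and together with the new cell they realise the new summary. At the
top, this gives a model of $\D_a$ and a witness that $\D_c$ fails.

\paragraph{Completeness.}
Take a counter-model and a witness $T$. For a node $\alpha$ in the derivation of
$\kappa_a$, let $h_\alpha$ be the part of the heap owned by its subtree. By R1
and R2, a pointer stored in $h_\alpha$ is a cell of $h_\alpha$, an argument of
$\alpha$, or $\nil$. A pointer into $h_\alpha$ that is stored elsewhere is the
root of $\alpha$ or a stack value.

As pieces, take the maximal connected sets of nodes of $T$ that own cells of
$h_\alpha$, together with their children. The exits are the children that own
cells outside $h_\alpha$. Different nodes own different cells, so there are at
most $M$ pieces and at most $M$ exits. This defines a summary for $\alpha$.

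Its pieces and bits arise from those of the calls by steps 1--4. So does its set
$A$. To see this, let a location mentioned in the summary be allocated by a call
$\alpha'$. Unless it is global or the root of $\alpha'$, it is stored only in
$h_{\alpha'}$. It can then reach other labels of $T$ only through an exit of
$h_{\alpha'}$. In each case it is mentioned in the summary of $\alpha'$. By
induction all these summaries are generated, and the check at the top succeeds.

\paragraph{Time.}
A summary, and a whole generation step, involve polynomially many values. Up to
the symmetries that fix the globals, there are exponentially many of each. So
saturation takes exponential time. \qed

\section{Proofs of the Lower Bounds}

Let $\varphi$ be a non-empty 3-CNF formula. In the first two reductions, $z$ and
$o$ are integer variables that stand for false and true. There is also an
integer variable $v_l$ for each propositional literal $l$, and a variable $w$
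for each clause. Each reduction builds a formula $\kappa$ that has a model with
$z<o$ iff $\varphi$ is satisfiable. Then $\kappa\models\kappa\wedge o\le z$ iff
$\varphi$ is unsatisfiable.

\subsection{Proposition~\ref{prop:fork}}

Put $\p{fork}(a,b;c,d):=\p{lls}(x,y,a,b)*\p{lls}(x,y',c,d)$, with new variables
$x,y,y'$ at each use. At least one of the two atoms is empty. So, for given
integers, the formula has a model iff
\[
a\le b\ \wedge\ c\le d\ \wedge\ (a=b\vee c=d).
\]
Let $\kappa$ contain $\p{fork}(z,v_p;z,v_{\neg p})$ for each variable $p$. For
each clause $l_1\vee l_2\vee l_3$, let it contain
\[
\p{fork}(v_{l_1},w;v_{l_2},o)*\p{fork}(w,o;v_{l_3},o).
\]
In a model with $z<o$, the values $v_p$ and $v_{\neg p}$ are not both $o$. In
each clause, $v_{l_3}=o$ or $w=o$. In the latter case, $v_{l_1}=o$ or
$v_{l_2}=o$. So $\varphi$ is satisfiable.

Conversely, take a satisfying assignment. Put $z=0$ and $o=1$, let $v_l$ be the
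truth value of $l$, and put $w=\max(v_{l_1},v_{l_2})$. Then every fork has a
model, and these models can be chosen disjoint. \qed

\subsection{Proposition~\ref{prop:noO}}\label{app:noO}

Add two predicates to $\p{lls}$, with a new record type $c_4$:
\[
\begin{array}{ll}
\p{up}(r,F,u,sc,tg):& r\mapsto c_4(X,Z,u,sc')*\p{lls}(Z,\nil,tg,u)\wedge sc\le sc'\\
\p{dn}(r,F,u,sc,tg):& r\mapsto c_4(X,Z,u,sc')*\p{lls}(Z,\nil,u,tg)\wedge sc\ge sc'.
\end{array}
\]
Each atom below has a new root and segment argument $\nil$, which we omit. For
given integers, $\p{up}(u,sc,tg)$ has a model iff $sc=tg$ or $sc\le tg\le u$.
Likewise, $\p{dn}(u,sc,tg)$ has a model iff $sc=tg$ or $sc\ge tg\ge u$.

Let $\kappa_\varphi$ contain $\p{dn}(v_{\neg p},v_p,z)$ for each variable $p$,
and
\[
\p{up}(v_{l_2},v_{l_1},w)*\p{up}(v_{l_3},w,o)
\]
for each clause. Take a model with $z<o$. Then $v_p=z$ or $v_{\neg p}\le z$, so
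the two values are not both at least $o$. In each clause, $v_{l_3}\ge o$ or
$w=o$. In the latter case, $v_{l_1}=o$ or $v_{l_2}\ge o$. So making $p$ true iff
$v_p\ge o$ satisfies $\varphi$. Conversely, the values chosen in the previous
proof give a model of $\kappa_\varphi$. \qed

\subsection{Proposition~\ref{prop:noA}}

Let $\varphi$ have variables $p_1,\dots,p_n$ and clauses numbered $1,\dots,q$.
Let $\p{ls}(r,F)$ have the cell $r\mapsto c(X,\nil,\nil)$ and no nested calls.
Write $y_{n+1}$ for $t_0$. The antecedent is the separating conjunction of
\[
\begin{array}{ll}
\p{ls}(y_i,w_i)*w_i\mapsto c(\nil,y_{i+1},\nil)&\quad(1\le i\le n),\\
t_{j-1}\mapsto c(t_j,t_j,\nil)&\quad(1\le j\le q),\\
t_q\mapsto c(\nil,\nil,\nil).
\end{array}
\]
A model defines an assignment, in which $p_i$ is true iff $\p{ls}(y_i,w_i)$ is
non-empty. Every assignment arises in this way.

The other predicates have parameters $r,F,\bar B$, where
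$\bar B=(t_j,a_j,b_j)_{1\le j\le q}$. For a literal $l$, obtain $\bar B[l]$ by
replacing $(a_j,b_j)$ by $(\nil,t_j)$ for every clause $j$ that contains $l$.
Writing $A_{n+1}$ for $G_0$, define
\[
\begin{array}{ll}
A_i:& r\mapsto c(Z_1,Z_2,X)*T_i(Z_1,\nil,\bar B)*A_{i+1}(Z_2,\nil,\bar B[\neg p_i])\\
T_i:& r\mapsto c(X,Z,\nil)*A_{i+1}(Z,\nil,\bar B[p_i])\\
G_{j-1}:& r\mapsto c(Z_1,Z_2,X)*G_j(Z_1,a_j,\bar B)*H_j(Z_2,b_j,\bar B)\\
H_{j-1}:& r\mapsto c(Z_1,Z_2,X)*H_j(Z_1,a_j,\bar B)*H_j(Z_2,b_j,\bar B)\\
G_q:& r\mapsto c'(X)\\
H_q:& r\mapsto c(\nil,\nil,X),
\end{array}
\]
where $c'\ne c$. The consequent is $A_1(y_1,\nil,\bar B)$ with
$(a_j,b_j)=(t_j,\nil)$ for all $j$.

Expand the consequent in a model. Every call rooted at $\nil$ will have segment
argument $\nil$, and so is a leaf. If $p_i$ is false, $A_i$ owns $w_i$ and calls
$A_{i+1}$ with $\bar B[\neg p_i]$. If $p_i$ is true, $A_i$ owns the first list
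cell. Then $T_i$ owns the rest of the list and $w_i$, and calls $A_{i+1}$ with
$\bar B[p_i]$.

So $G_0$ is called at $t_0$, with $(a_j,b_j)=(\nil,t_j)$ if clause $j$ is
satisfied, and $(t_j,\nil)$ otherwise. Of the two calls rooted at $t_j$, one is
a leaf and the other has segment argument $\nil$. The expansion reaches $t_q$
with $G_q$ if all clauses are satisfied, and fails there. Otherwise it reaches
$t_q$ with $H_q$, and ends in a derivation that owns the whole heap. Hence the
entailment is valid iff $\varphi$ is unsatisfiable. \qed

\subsection{Proposition~\ref{prop:exphard}}

Alternating polynomial space equals EXPTIME \cite{CKS}. By padding, we can fix
an alternating machine with an EXPTIME-complete language that works within its
input and has at most two moves in each configuration. View its tape as
circular, with the head at the first position. A move rewrites that position
and rotates the tape. Encode states and symbols by bits, and each bit $p$ by a
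pair $v_p,v_{\neg p}$, as in App.~\ref{app:noO}.

Define an ordered predicate $\p{acc}(r,F,z,o,\bar C,sc,tg)$, with $\diamond$
equal to $\le$, where $\bar C$ encodes a configuration. There are four
\emph{slots}, two for each direction. For each slot $i$, integer existentials
encode a new state, a new symbol and a flag $f_i$. Let $\bar C_i$ be the tuple
obtained from $\bar C$ by inserting these variables and rotating.

A fixed 3-CNF formula $\varphi$, with auxiliary variables, expresses that one of
the following holds:
\begin{itemize}
\item the state is accepting;
\item the state is existential, and some flagged slot holds a legal move;
\item the state is universal, and every legal move is in a flagged slot.
\end{itemize}
The nested calls of $\p{acc}$ are the atoms of $\kappa_\varphi$ from
App.~\ref{app:noO}, and
\[
\p{acc}(Z_i,\nil,z,o,\bar C_i,z,v_{f_i})\qquad(1\le i\le4).
\]
The record stores only the existentials, so it has a constant number of fields.

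Put $z=0$ and $o=1$. A flagged call has $v_{f_i}\ge1$, so it is not a leaf. By
induction on derivations, every inner $\p{acc}$ node that encodes a
configuration encodes an accepted one. Conversely, a finite accepting
computation tree gives a derivation: use one-cell spines and values in
$\{0,1\}$, and make the unflagged calls leaves.

Hence $\p{acc}(x,\nil,0,1,\bar C_0,0,1)$ is satisfiable iff the initial
configuration $\bar C_0$ is accepted. All its models are non-empty, so it
entails $\emp$ iff $\bar C_0$ is not accepted. Since EXPTIME is closed under
complement, the result follows. \qed

\end{document}
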